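# A short proof that combinatorial Boolean matrix multiplication takes $n^3/2^{\Omega(\sqrt{\log n})}$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Liu and Woodruff recently gave deterministic combinatorial algorithms for Boolean matrix multiplication and triangle detection that run in time $n^3/2^{\Omega(\sqrt{\log n})}$. We give a short, self-contained proof of their theorem. It needs no simultaneous regularity decomposition and no samplers or extractors. The algorithm is a single recursion, and its analysis uses one potential, which halves at every level.

## 1. Introduction

**Theorem** (Cui, Liu and Woodruff [6, Theorem 1.1]). *There are deterministic combinatorial algorithms that multiply two $n\times n$ Boolean matrices, and that decide whether an $n$-vertex graph contains a triangle, in time $O(n^3/2^{\Omega(\sqrt{\log n})})$.*

As in [6], the model is the $O(\log n)$-bit word RAM with comparisons, array indexing and integer arithmetic. Our algorithm counts degrees and common neighbours, uses these counts to choose subgraphs, and tests triples of vertices. It uses no bit packing, no Four-Russians tables and no algebraic cancellation.

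**Previous work.** Polylogarithmic savings over cubic time were obtained by Arlazarov, Dinic, Kronrod and Faradžev [2], Bansal and Williams [3], Chan [4] and Yu [10]. Abboud, Fischer, Kelley, Lovett and Meka [1] saved a factor $2^{\Omega((\log n)^{1/7})}$. To our knowledge, the bound of [6] is the best known and has no other proof.

Both [1] and [6] decompose a pair of matrices into pieces in which either one matrix is sparse or both are regular on the same middle vertex set. They then apply the theorem of Kelley, Lovett and Meka [7] on products of regular matrices. Making both matrices regular at once requires one density-increment search nested inside another. To control its cost, [6] uses density windows, degree buckets, a depth ceiling and a recurrence with depth jumps. The search is derandomized with the Guruswami–Umans–Vadhan extractor.

**What is new.** Our contribution is a simpler algorithm and proof for the same bound, based on three changes.

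1. *Only one matrix is made regular.* In a triangle-free graph, regularity of one matrix forces a density increment by a large constant factor in the other (Lemmas 3 and 4). That factor pays for starting afresh on the denser part, so the two matrices never have to be aligned.
2. *One score measures progress.* The score is density times a small power of size. It replaces the windows, the buckets, the depth parameter and the piece-count recurrence.
3. *Derandomization is elementary.* We work in boxes of shape $m\times m\times m^3$. The small matrix is handled by direct computation, and the large one by a greedy choice of rows.

We bypass the decomposition theorem [6, Theorem 1.3] and do not reprove it.

**Credit.** Peeling off dense rectangles and searching sparse remainders by brute force come from [1]. From [6] we take two ideas: matching loss in size to gain in density, and paying for overlap with a concave potential that telescopes. Lemma 3 is a one-sided form of the sifting, positivity and decoupling argument of [7, 8]. The greedy choice in Lemma 4 is the method of conditional expectations, in a form close to kernel herding [5]. Section 2 adapts the reduction of Vassilevska Williams and Williams [9]. Everything we use is proved below.

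## 2. Reduction to small boxes

Let $d$ be a sufficiently large integer, and put
$$
\delta=2^{-d},\qquad k=4d,\qquad \varepsilon=2^{-k}=\delta^4,\qquad \ell=2^{14}k,\qquad M=(2/\varepsilon)^{\ell},\qquad m=M^5 .
$$
Thus $m=2^{\Theta(d^2)}$. All implied constants are absolute, and all expectations are over independent uniform choices.

**Proposition.** *One can decide deterministically, in time $O(\delta m^5)$, whether a tripartite graph $G$ with parts of sizes $m,m,m^3$ contains a triangle.*

*Proof of the Theorem from the Proposition.* We may assume that $n$ is large. Take the largest $d$ with $m^5\le\sqrt n$, so that $d=\Theta(\sqrt{\log n})$. Pad the matrices with zeros so that $m^3$ divides $n$. Split the index triples $(x,y,z)$ into $n^3/m^5$ boxes of shape $m\times m\times m^3$.

Start with the all-zero output and process the boxes in turn. For each box, build a tripartite graph in time $O(m^4)=O(\delta m^5)$. Its edges $xy$ and $yz$ are the ones of the two input matrices, and $xz$ is an edge if the output entry $(x,z)$ is still zero. If this graph has no triangle, the box contributes nothing new. If it has one, update the output by trying all $m^5$ triples of the box.

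Each update turns some output entry from $0$ to $1$, so there are at most $n^2$ updates. The total time is
$$O(\delta n^3+n^2m^5)=O(n^3/2^d).$$
Finally, a graph contains a triangle exactly when its adjacency matrix and the Boolean square of that matrix have a common $1$. ∎

The rest of the paper proves the Proposition. From now on, $X$ and $Y$ are sets of size at most $m$, and $Z$ and $W$ are sets of size at most $m^3$.

Until the end of Section 6 we count *operations*. An operation is a RAM step, or an arithmetic operation or comparison on integers of $O(\ell\log m)=O(d^3)$ bits.

## 3. Scores and stable rectangles

Fix a bipartite graph $F\subseteq W\times Y$ with at least one edge, and write $N(w)$ for the neighbourhood of $w$. A *rectangle* is a nonempty set $R=W'\times Y'\subseteq W\times Y$. Its *density* and *score* are
$$
\rho(R)=\frac{|F\cap R|}{|R|},\qquad s(R)=\rho(R)\,|R|^{1/\ell}.
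$$
We compare scores exactly through their $\ell$-th powers, which are rational.

A rectangle of high score is both dense and large. Indeed, if $F$ has density $\rho_0$ and $s(R)\ge s(W\times Y)$, then
$$
\rho(R)\ge\rho_0\qquad\text{and}\qquad |F\cap R|\ \ge\ s(R)^\ell\ \ge\ \rho_0^{\ell}\,|W||Y|. \tag{1}
$$

We use two ways to raise the score. Call a vertex of $R$ *weak* if its degree in $R$ is less than $1-1/\ell$ times the average degree on its side of $R$.

**Lemma 1.** *Deleting a weak vertex increases the score.*

*Proof.* Put $\theta=1-1/\ell$, so that $s(R)=|F\cap R|/|R|^\theta$. Suppose the side containing the weak vertex has $r$ vertices; necessarily $r\ge2$. The deletion multiplies the numerator by more than $1-\theta/r$. It multiplies the denominator by $(1-1/r)^\theta\le1-\theta/r$. ∎

For a nonempty set $D\subseteq Y$, put $p_w=|N(w)\cap D|/|D|$. Order $W$ as $w_1,w_2,\dots$ so that $p_{w_1}\ge p_{w_2}\ge\cdots$. Let $\operatorname{sift}(D)$ be a rectangle of highest score among the rectangles $\{w_1,\dots,w_j\}\times D$. With counting sort, it can be found in $O(|W||Y|)$ operations.

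**Lemma 2.** $\displaystyle s(\operatorname{sift}(D))^\ell\ \ge\ 8\varepsilon\,|D|\sum_{w\in W}p_w^\ell .$

*Proof.* The $j$-th rectangle has density at least $p_{w_j}$ and size $j|D|$. Hence $|D|\,p_{w_j}^\ell\le s(\operatorname{sift}(D))^\ell/j$. Sum over $j$, and use $\sum_{j\le m^3}1/j=O(d^2)$, which is at most $1/(8\varepsilon)$ for large $d$. ∎

Call a graph $F\subseteq X\times Y$ with at least one edge *stable* if

- $X\times Y$ has no weak vertex, and
- $s(\operatorname{sift}(N(x)))\le s(X\times Y)$ for every $x\in X$.

A rectangle is stable if the graph induced on it is stable.

**Local search.** Given any $F\subseteq X\times Y$ with an edge, we can find a stable rectangle of score at least $s(X\times Y)$ in $O(m^4)$ operations. While the current graph is not stable, delete a weak vertex or, if there is none, restrict to a rectangle $\operatorname{sift}(N(x))$ of higher score. Each step raises the score, removes a vertex and takes $O(m^3)$ operations. There are at most $2m$ steps.

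## 4. A stable graph forces a large increment

For nonempty $S,T\subseteq Y$, define their *correlation*
$$
\kappa(S,T)=\frac{|Y|\,|S\cap T|}{|S|\,|T|}.
$$
Say that $F\subseteq X\times Y$ *avoids* a set $T\subseteq Y$ if at least $\varepsilon|X|$ vertices of $X$ have no neighbour in $T$. The next lemma says that sets avoided by a stable graph are strongly correlated with one another.

**Lemma 3.** *Let $F\subseteq X\times Y$ be stable, with density $\alpha\ge\varepsilon$. If $F$ avoids each of the nonempty sets $D_1,\dots,D_M$ (repetitions allowed), then*
$$\mathbb E_{i,j}\,\kappa(D_i,D_j)^\ell\ge1024^\ell .$$

*Proof.* Write $\kappa_{xx'}=\kappa(N(x),N(x'))$. Fix $x$ and take $D=N(x)$ in Lemma 2. No vertex is weak, so $|D|\ge\varepsilon|Y|/2$ and
$$p_{x'}=\kappa_{xx'}\,|N(x')|/|Y|\ \ge\ (1-1/\ell)\,\alpha\,\kappa_{xx'}.$$
Stability and $(1-1/\ell)^\ell\ge1/4$ now give
$$
\alpha^\ell|X||Y|\ \ge\ s(\operatorname{sift}(D))^\ell\ \ge\ 8\varepsilon\cdot\frac{\varepsilon|Y|}{2}\cdot\frac{\alpha^\ell}{4}\sum_{x'}\kappa_{xx'}^\ell .
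$$
Therefore $\mathbb E_{x,x'}\,\kappa_{xx'}^\ell\le\varepsilon^{-2}$.

Give $\mathbb R^Y$ the inner product $\langle f,g\rangle=\mathbb E_y f(y)g(y)$, and recall that $\langle f^{\otimes r},g^{\otimes r}\rangle=\langle f,g\rangle^r$. Put $u_S=\frac{|Y|}{|S|}\mathbf 1_S$, so that $\langle u_S,\mathbf 1\rangle=1$ and $\langle u_S,u_T\rangle=\kappa(S,T)$. Define
$$
f_x=u_{N(x)}-\mathbf 1,\qquad g_r=\mathbb E_x\, f_x^{\otimes r},\qquad U=\mathbb E_i\, u_{D_i}^{\otimes k}.
$$
Since $\kappa_{xx'}=1+\langle f_x,f_{x'}\rangle$, the binomial theorem gives
$$
\varepsilon^{-2}\ \ge\ \mathbb E_{x,x'}\,\kappa_{xx'}^\ell\ =\ \sum_{r=0}^{\ell}\binom{\ell}{r}\|g_r\|^2\ \ge\ (\ell/k)^k\,\|g_k\|^2. \tag{2}
$$
If $x$ has no neighbour in $D_i$, then $\langle f_x,u_{D_i}\rangle=-1$. This holds for at least an $\varepsilon$-fraction of the pairs $(x,i)$. As $k$ is even, Cauchy–Schwarz gives
$$
\varepsilon\ \le\ \mathbb E_{x,i}\,\langle f_x,u_{D_i}\rangle^k\ =\ \langle g_k,U\rangle\ \le\ \|g_k\|\,\|U\|. \tag{3}
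$$
By (2) and (3),
$$\mathbb E_{i,j}\,\kappa(D_i,D_j)^k=\|U\|^2\ge\varepsilon^4(\ell/k)^k=1024^k.$$
Since $\ell\ge k$, Jensen's inequality finishes the proof. ∎

**Lemma 4 (greedy search).** *There is a deterministic procedure that takes a graph $B\subseteq Z\times Y$ of density $\beta\ge\varepsilon$ and returns a rectangle $R$ in $O(Mm^4)$ operations, with the following guarantee. If some stable graph $F\subseteq X\times Y$ of density at least $\varepsilon$ avoids $N_B(z)$ for every $z\in Z$, then the scores in $B$ satisfy*
$$s(R)\ge256\,s(Z\times Y).$$

*Proof.* Let $q=\lceil\beta|Y|/2\rceil$, and let $Z_0$ be the set of vertices of $Z$ of degree at least $q$. These vertices carry at least half of the edges, so $|Z_0|\ge\varepsilon|Z|/2$. For each $z\in Z_0$, fix a set $T_z\subseteq N_B(z)$ of size exactly $q$.

For $j=1,\dots,M$, choose $D_j$ among the sets $T_z$ so as to minimize $\sum_{i<j}\kappa(D_i,T_z)^\ell$. Repetitions are allowed. Then choose $D$ among $D_1,\dots,D_M$ so as to maximize
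$$\lambda=\mathbb E_{z\in Z_0}\,\kappa(D,T_z)^\ell,$$
and return $R=\operatorname{sift}(D)$. All the sets have size $q$, so these choices need only running sums of the integers $|D_i\cap T_z|^\ell$. This takes $O(M|Z||Y|)=O(Mm^4)$ operations.

Now suppose that $F$ exists. It avoids every $D_i$. A minimum is at most an average, so $\sum_{i<j}\kappa(D_i,D_j)^\ell\le(j-1)\lambda$ for each $j$. Also, $\kappa(D_i,D_i)^\ell=(|Y|/q)^\ell\le M$. By Lemma 3,
$$
1024^\ell M^2\ \le\ \sum_{i,j}\kappa(D_i,D_j)^\ell\ \le\ M^2+M^2\lambda ,
$$
so $\lambda\ge1024^\ell/2$. For $z\in Z_0$ we have $p_z\ge|T_z\cap D|/q\ge\kappa(D,T_z)\,\beta/2$. Lemma 2 therefore gives
$$
s(R)^\ell\ \ge\ 8\varepsilon\cdot\frac{\varepsilon|Y|}{2}\cdot\frac{\varepsilon|Z|}{2}\cdot\Big(\frac\beta2\Big)^{\ell}\cdot\frac{1024^\ell}{2}\ =\ \varepsilon^3\,512^\ell\,s(Z\times Y)^\ell .
$$
Since $\varepsilon^3\ge2^{-\ell}$, the claim follows. ∎

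## 5. Peeling

Fix the graph $G$ of the Proposition. An *instance* $I=(X,Y,Z,A,B,a,b)$ consists of:

- nonempty subsets $X,Y,Z$ of the three parts of $G$, in order;
- sets $A\subseteq X\times Y$ and $B\subseteq Z\times Y$ of edges of $G$;
- integers $1\le a\le|X|$ and $1\le b\le|Z|$ such that every $y\in Y$ has degree at most $a$ in $A$ and at most $b$ in $B$.

A *path* of $I$ is a triple $(x,y,z)$ with $xy\in A$ and $zy\in B$. Define
$$
P=ab|Y|,\qquad 
\sigma=\frac{a}{|X|}\cdot\frac{b}{|Z|}\cdot\Big(\frac{|X||Y||Z|}{m^5}\Big)^{1/\ell},\qquad 
\Phi=\frac{P}{\sqrt\sigma}.
$$
Here $P$ bounds the number of paths, $\sigma$ is the analogue of the score, and $\Phi$ is the *potential*. All three factors of $\sigma$ are at most $1$, so $\Phi\ge P\ge1$. Deleting edges from $A$ or $B$ does not change $P$, $\sigma$ or $\Phi$.

To *peel $A$ with gain $K\ge1$*, repeat the following steps while $|A|>\delta a|Y|$.

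1. Obtain a rectangle whose score in the current graph $A$ is at least $K\,s(X\times Y)$.
2. Delete weak $Y$-vertices from the rectangle, one at a time, until none is left. Call the result $X'\times Y'$, and let $a'$ be the minimum degree in it of a vertex of $Y'$.
3. For each $y\in Y'$, move exactly $a'$ edges between $y$ and $X'$ out of $A$ and into a new set $A'$. Output the *piece*
$$I'=(X',\,Y',\,Z,\,A',\,B\cap(Z\times Y'),\,a',\,b).$$

Every path of $I$ either belongs to exactly one piece or is *left over*, meaning that its edge $xy$ is still in $A$ at the end. At most $\delta P$ paths are left over.

Peeling $B$ is defined by exchanging $(X,A,a)$ with $(Z,B,b)$, and the next lemma applies to it symmetrically. Primed quantities refer to pieces.

**Lemma 5.** *The pieces satisfy*
$$\sum P'\le P\qquad\text{and}\qquad\sum\Phi'\le\sqrt{8/K}\;\Phi .$$
*If $a/|X|\ge\delta^2$, then there are at most $M$ pieces, and each has $a'/|X'|\ge\delta^3/2$.*

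*Proof.* Let $t$ and $t'$ be the values of $|A|/(a|Y|)\in[0,1]$ just before and just after a piece is removed. Then $P'=(t-t')P$, which gives the first inequality.

Before the removal, $A$ has density $ta/|X|$. By Lemma 1, $X'\times Y'$ has score at least $K\,s(X\times Y)$. No vertex of $Y'$ is weak, so $a'/|X'|$ is at least half the density of $X'\times Y'$. Hence
$$
\frac{a'}{|X'|}\,(|X'||Y'|)^{1/\ell}\ \ge\ \frac K2\cdot\frac{ta}{|X|}\,(|X||Y|)^{1/\ell},
$$
that is, $\sigma'\ge Kt\sigma/2$. It follows that
$$
\Phi'\ \le\ \sqrt{2/K}\;\frac{t-t'}{\sqrt t}\;\Phi\ \le\ \sqrt{8/K}\,\big(\sqrt t-\sqrt{t'}\big)\,\Phi .
$$
These bounds telescope, which gives the second inequality.

If $a/|X|\ge\delta^2$, then $A$ has density greater than $\delta^3\ge\varepsilon$ at the start of every iteration. By (1), $X'\times Y'$ has density at least $\delta^3$ and contains at least $\varepsilon^\ell|X||Y|$ edges. At least half of these edges are moved to $A'$. So $a'/|X'|\ge\delta^3/2$, and there are at most $2\varepsilon^{-\ell}\le M$ pieces. ∎

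## 6. The algorithm

To *test* a triple is to look up its three edges in $G$, and to halt with the answer "triangle" if all are present.

> **Check$(I)$**
>
> 1. If $\sigma\le\delta^2$, test all paths of $I$ and return.
> 2. Peel $A$ with gain $1$, using the stable rectangles found by local search. Test the leftover paths.
> 3. For each resulting piece $I'=(X',Y',Z,A',B',a',b)$, do the following.
>
>    (a) Call $z\in Z$ *light* if it has fewer than $\varepsilon|X'|$ neighbours in $X'$ in the graph $G$. For each light $z$, test all triples $(x,y,z)$ in which $x$ is such a neighbour and $zy\in B'$. Then delete all edges at $z$ from $B'$.
>
>    (b) Peel $B'$ with gain $256$, using the greedy search of Lemma 4. If the search ever falls short of this gain, halt with the answer "triangle". Test the leftover paths.
>
>    (c) Call Check on every piece produced in (b).

Run Check on the instance given by all of $G$, with $a=m$ and $b=m^3$. This instance has $\sigma=1$ and $\Phi=m^5$. If the call returns, answer "no triangle".

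A call that gets past step 1 has $\sigma>\delta^2$, and hence
$$
\frac a{|X|}>\delta^2,\qquad \frac b{|Z|}>\delta^2,\qquad \delta P\ \ge\ \delta\,\sigma^\ell m^5\ \ge\ \frac{m^5}{M}. \tag{4}
$$
Step 2 changes neither $b$ nor $Z$. So all of Lemma 5 applies to both peelings, and every search is run on a graph of density greater than $\delta^3\ge\varepsilon$.

### Running time

We claim that a call takes time $O(\delta\Phi)$, not counting its recursive calls. Instances are stored with adjacency lists, so their paths can be listed directly.

A call that stops at step 1 takes time $O(P)$, and $P=\sqrt\sigma\,\Phi\le\delta\Phi$. Any other call does three kinds of work.

- *Leftover paths.* There are at most $\delta P+\sum\delta P'\le2\delta P$ of them.
- *Light vertices.* By Lemma 5, step 3(a) tests at most $\varepsilon|X'|\cdot b|Y'|\le2\delta\,a'b|Y'|=2\delta P'$ triples for the piece $I'$. This is at most $2\delta P$ in total.
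- *Searching and bookkeeping.* The call produces at most $M+M^2$ pieces. For each piece, $O(Mm^4)$ operations suffice to find it, write it down and list its light vertices with their neighbours. With schoolbook arithmetic, an operation takes time $d^{O(1)}=O(M)$. The total time is $O(M^4m^4)=O(m^5/M)$, which is $O(\delta P)$ by (4).

Since $P\le\Phi$, the claim follows.

By Lemma 5, applied twice, the instances on which a call recurses have total potential at most
$$
\sqrt{8/1}\cdot\sqrt{8/256}\;\Phi=\Phi/2 .
$$
So the calls at depth $h$ have total potential at most $2^{-h}m^5$. Every instance has $\Phi\ge1$, so the recursion terminates. The total time is
$$\sum_{h\ge0}O(\delta\,2^{-h}m^5)=O(\delta m^5).$$

### Correctness

Suppose that $G$ contains a triangle $(x,y,z)$. It is a path of the initial instance. Consider any call in which it is a path. Unless the algorithm first halts with the answer "triangle", this call either tests the triple or passes it to a recursive call. Since the recursion terminates, the answer is "triangle".

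Suppose that $G$ is triangle-free. No test succeeds, so we need only show that the search in step 3(b) never falls short.

Let $F$ be the stable graph found by local search when $I'$ was created. It has no weak vertices, so peeling deleted none, and its vertex sets are exactly $X'$ and $Y'$. It is a subgraph of $G$, and by (1) its density is at least $\varepsilon$.

We check that $F$ avoids $N_{B'}(z)$ for every $z\in Z$, at every moment of step 3(b). If $z$ is light, then $N_{B'}(z)$ is empty. Otherwise $z$ is adjacent in $G$ to at least $\varepsilon|X'|$ vertices of $X'$. None of these has an $F$-neighbour in $N_{B'}(z)$, since that would close a triangle.

By Lemma 4, the search always achieves gain $256$, so the answer is "no triangle". This proves the Proposition, and with it the Theorem. ∎
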